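\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\X}{\mathcal X}
\newcommand{\ir}{\int_{\R^2}}
\newcommand{\p}{\partial}
\newcommand{\ka}{\kappa}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Existence and pairing\\ of quantum Hall skyrmions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the sigma model of the quantum Hall ferromagnet, in which the topological charge carries a Coulomb energy, has a ground state of degree one for every value of the coupling. For weak coupling we establish the logarithmic energy law and the binding of skyrmions in pairs, both predicted in the 1990s. We also show that ground states of large degree do not exist, and that for strong coupling no ground state is axially symmetric.
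\end{abstract}

\section*{Introduction}

This paper is about the system
\begin{equation}\label{QH}\tag{$\mathcal{QH}$}
\left\{
\begin{array}{ll}
m\times(\Delta m+\ka\,\e)+\dfrac{\ka}{2\pi}\,(\p_1\phi\,\p_2m-\p_2\phi\,\p_1m)=0&\hbox{in }\R^2,\\[2mm]
(-\Delta)^{1/2}\phi=2\pi q_m&\hbox{in }\R^2,
\end{array}
\right.
\end{equation}
where $m:\R^2\to S^2$, $\e=(0,0,1)$, $\ka>0$, and
\[
q_m=\frac1{4\pi}\,m\cdot(\p_1m\times\p_2m)
\]
is the topological charge density, whose integral is the degree of $m$. It is the Euler--Lagrange system of the energy
\begin{equation}\label{eq:E}
E_\ka(m)=\frac12\ir|\nabla m|^2+\ka\ir(1-m\cdot\e)+\ka\iint\frac{q_m(x)q_m(y)}{|x-y|}\,dx\,dy .
\end{equation}
We denote by $I_\ka(k)$ the infimum of $E_\ka$ among maps of degree $k$. For $k\ne0$, a map attaining it is called a \emph{ground state}.

Sondhi, Karlhede, Kivelson and Rezayi \cite{SKKR} introduced \eqref{eq:E} to describe the charged excitations of a quantum Hall ferromagnet, called skyrmions. The three terms are the exchange, Zeeman and Coulomb energies. At filling factor one, $\ka=16\sqrt{2\pi}\,(\tilde g/16\pi)^{1/3}$, where $\tilde g$ is the usual dimensionless Zeeman energy. The physical theory makes three basic assertions:
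\begin{itemize}
\item there is a ground state of degree one;
\item as $\tilde g\to0$, its energy exceeds the topological lower bound by a multiple of $(\tilde g|\log\tilde g|)^{1/3}$ (see \cite{SKKR}, and \cite{LLKS} for the corrected constant);
\item for small $\tilde g$, two skyrmions of the same charge form a bound state in spite of their repulsion (Nazarov and Khaetskii \cite{NK}; Lillieh\"o\"ok, Lejnell, Karlhede and Sondhi \cite{LLKS}).
\end{itemize}
The evidence consists of trial functions, matched expansions and numerical computations, mostly under an assumption of axial symmetry. The lack of a rigorous justification of the expansions is noted in \cite{LLKS}. As far as we know, none of the three assertions has been proved. We prove all of them, without symmetry assumptions.

Planar skyrmions stabilized by other mechanisms have a large mathematical literature. We refer to \cite{LY,LZ} for the Skyrme term, to \cite{M,DM} for chiral magnets, to \cite{BMS} for thin films with stray field, and to \cite{Li} for a fourth order model. The existence results closest to our problem concern the Adkins--Nappi model, where the topological charge interacts with itself through a short range potential. They are due to Dolbeault \cite{D} in dimension three and to Greco \cite{G} in dimension two, and both are obtained within an ansatz.

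Our method is concentration and compactness \cite{L1,L2}, and the main difficulty is to exclude dichotomy. For large $\ka$, the topological lower bound is too weak to prevent a map of degree one from splitting into pieces of degrees $k$ and $1-k$. These pieces have opposite charges, so one expects to gain an energy of order $1/R$ by placing them at distance $R$, as in Zhislin's theorem on atoms \cite{Zh}. To use this gain we have to truncate the pieces with an error $o(1/R)$. But $q_m$ has no sign and belongs only to $L^1\cap\dot H^{-1/2}$, and no regularity or decay of minimizers is available. We cut along straight lines and show that the whole cost of a cut, nonlocal part included, is an integrable function of the position of the line. This estimate gives the attraction of opposite charges and the tightness of minimizing sequences. Averaged over all lines, as in the work of Frank, Killip and Nam on the liquid drop model \cite{FKN}, it also gives nonexistence for large degree.

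For pieces of equal sign and small $\ka$, we exclude dichotomy through the behaviour of the three terms under dilations, a device used for the Schr\"odinger--Poisson system in \cite{A}. The sharp lower bound that this requires rests on the rigidity theorem of Bernand-Mantel, Muratov and Simon \cite{BMS}, and follows the strategy of their analysis of thin films.

We can now state our results.

\begin{theorem}\label{main}
Let $\ka>0$.
\begin{enumerate}
\item There are ground states of degree $1$ and $-1$, and they are weak solutions of \eqref{QH}. Every minimizing sequence of degree $\pm1$ has a subsequence which, after translations, converges in $H^1$ to a ground state.
\item Only finitely many degrees admit a ground state.
\end{enumerate}
\end{theorem}

Let $b(x)=(2x_1,-2x_2,|x|^2-1)/(1+|x|^2)$ be the Belavin--Polyakov map \cite{BP}.

\begin{theorem}\label{weak}
The following hold for weak coupling.
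\begin{enumerate}
\item As $\ka\to0$,
\begin{equation}\label{eq:law}
I_\ka(1)=4\pi+(c_*+o(1))\,\ka\,|\log\ka|^{1/3},\qquad c_*=3\Big(\frac{9\pi^5}{2048}\Big)^{1/3}.
\end{equation}
\item If $m_\ka$ is a ground state of degree one, there are $x_\ka\in\R^2$, $S_\ka\in SO(3)$ and $\lambda_\ka>0$ such that, as $\ka\to0$,
\[
\big\|\nabla\big(m_\ka(x_\ka+\lambda_\ka\,\cdot)-S_\ka b\big)\big\|_2\to0,\qquad
\lambda_\ka^3\,|\log\ka|\to\frac{3\pi}{128}.
\]
\item There is $\ka_0>0$ such that, for $\ka<\ka_0$, ground states of degrees $\pm2$ and $\pm3$ exist, and
\[
I_\ka(2)<2I_\ka(1),\qquad I_\ka(3)<I_\ka(1)+I_\ka(2).
\]
\end{enumerate}
\end{theorem}

In the units of \cite{LLKS}, the second term of \eqref{eq:law} is $0.622\ldots(\tilde g|\log\tilde g|)^{1/3}$, in agreement with formula (4) of that paper.

We call $m$ \emph{axially symmetric} if, after a translation, there is $n\in\Z$ such that rotating $x$ by any angle $\theta$ rotates $m(x)$ about $\e$ by the angle $n\theta$. This is the ansatz commonly used in computations.

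\begin{theorem}\label{strong}
There is $\ka_1>0$ such that, for $\ka>\ka_1$, no ground state of any degree is axially symmetric. In particular \eqref{QH} has a solution of degree one which is not axially symmetric.
\end{theorem}

The last theorem concerns the functional \eqref{eq:E}, which is expected to describe the electron gas accurately only for small $\tilde g$. We do not study the regularity of the weak solutions, and we do not decide whether pairs persist for large $\ka$.

Section \ref{sec:fun} sets up the minimization problem. Section \ref{sec:comp} contains the cutting estimate and the analysis of minimizing sequences. The three theorems are proved in Section \ref{sec:proof}.

\section{The functional setting}\label{sec:fun}

We write $\|\cdot\|_p$ for Lebesgue norms and $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. The letters $c,C$ stand for positive constants which may change from line to line. The Coulomb energy of a real function $f\in L^1(\R^2)$ is defined as
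\begin{equation}\label{eq:D}
D(f)=\frac1{2\pi}\ir\frac{|\hat f(\xi)|^2}{|\xi|}\,d\xi
=\lim_{\varepsilon\to0}\iint\frac{f(x)f(y)}{\sqrt{|x-y|^2+\varepsilon^2}}\,dx\,dy\in[0,+\infty].
\end{equation}
The two expressions agree by monotone convergence, because the Fourier transform of the regularized kernel is $2\pi e^{-\varepsilon|\xi|}/|\xi|$.

\begin{lemma}\label{le:D}
Let $f,g,f_n\in L^1(\R^2)$ be real.
\begin{itemize}
\item[i)] $\sqrt D$ satisfies the triangle inequality, and $D(f)\le C\|f\|_{4/3}^2$.
\item[ii)] If $\hat f_n\to\hat f$ pointwise, then $D(f)\le\liminf_nD(f_n)$.
\item[iii)] For $\varphi\in C_c^\infty(\R^2)$, $x_0\in\R^2$ and $r>0$,
\[
\Big|\ir f(x)\,\varphi\Big(\frac{x-x_0}r\Big)dx\Big|\le C_\varphi\sqrt{rD(f)}.
\]
\item[iv)] If $f(x)g(y)/|x-y|$ is integrable on $\R^2\times\R^2$, then
\[
D(f+g)=D(f)+D(g)+2\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy ,
\]
and one side is finite if and only if the other is.
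\end{itemize}
\end{lemma}

\begin{proof}
The bound in i) is the Hardy--Littlewood--Sobolev inequality, and ii) is Fatou's lemma. For iii), use Parseval's formula, the Cauchy--Schwarz inequality and $\int|\xi||r^2\hat\varphi(r\xi)|^2d\xi=r\int|\xi||\hat\varphi|^2d\xi$. For iv), expand the last integral in \eqref{eq:D} and use dominated convergence in the mixed term.
\end{proof}

For a map $m:\R^2\to S^2$ with $m-\e\in H^1(\R^2,\R^3)$ we set
\[
A(m)=\frac12\|\nabla m\|_2^2,\qquad Z(m)=\ir(1-m\cdot\e)=\frac12\|m-\e\|_2^2,\qquad V(m)=D(q_m).
\]
The number $\deg m=\int q_m$ is an integer (see \cite{BC,M}). Since $8\pi|q_m|\le|\nabla m|^2$,
\begin{equation}\label{eq:top}
4\pi|\deg m|\le4\pi\|q_m\|_1\le A(m).
\end{equation}
Let $\X$ be the set of these maps with $V(m)<\infty$. The precise definitions of the energy and of its infimum are
\[
E_\ka=A+\ka(Z+V),\qquad I_\ka(k)=\inf\{E_\ka(m)\mid m\in\X,\ \deg m=k\}.
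\]
We drop the index $\ka$ when it is fixed. The energy is invariant under isometries of the plane, and reflections reverse the degree. Hence
\[
I(0)=0,\qquad I(-k)=I(k)\ge4\pi|k|.
\]
Under dilations we have
\begin{equation}\label{eq:dil}
E\big(m(\cdot/\lambda)\big)=A(m)+\ka\big(\lambda^2Z(m)+\lambda^{-1}V(m)\big).
\end{equation}
For $\alpha,\beta>0$,
\begin{equation}\label{eq:amgm}
\alpha\lambda^2+\frac\beta\lambda=\Big(\frac{\alpha\beta^2}4\Big)^{1/3}\Big(s^2+\frac2s\Big),\qquad s=\lambda\Big(\frac{2\alpha}\beta\Big)^{1/3},
\end{equation}
and $s^2+2/s\ge3$, with equality only at $s=1$.

We shall use the following test maps. Write $z=x_1+ix_2$, let $\Pi(w)=(2w,1-|w|^2)/(1+|w|^2)\in S^2\subset\mathbb C\times\R$, and set $b_k=\Pi(z^{-k})$ for $k\ge1$, so that $b_1=b$. Then
\[
A(b_k)=4\pi k,\qquad1-b_k\cdot\e=\frac2{1+|x|^{2k}},\qquad q_{b_k}=\frac{k^2|x|^{2k-2}}{\pi(1+|x|^{2k})^2}.
\]
For $k\ge2$ the map $b_k$ belongs to $\X$ and has degree $k$. Therefore
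\begin{equation}\label{eq:upk}
I_\ka(k)\le4\pi k+C_k\ka\qquad(k\ge2).
\end{equation}

The map $b$ has infinite Zeeman energy. The Fourier transform of $q_b$ is $|\xi|K_1(|\xi|)$, where $K_1$ is the modified Bessel function, so
\[
c_0:=D(q_b)=\int_0^\infty t^2K_1(t)^2\,dt=\frac{3\pi^2}{32}.
\]
We truncate $b$, as in \cite{DM,BMS}. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$, $\chi=0$ on $[2,\infty)$ and $|\chi'|\le2$. For large $L$ let
\[
b^L=\Pi\big(\chi(|x|/L)/z\big).
\]
This smooth map has degree one. It equals $b$ for $|x|\le L$ and $\e$ for $|x|\ge2L$. In between, $|b^L-\e|\le C/L$ and $|\nabla b^L|\le C/L^2$. Thus $q_{b^L}\to q_b$ in $L^{4/3}$ as $L\to\infty$, and
\begin{equation}\label{eq:bL}
A(b^L)\le4\pi+CL^{-2},\qquad Z(b^L)\le4\pi\log L+C,\qquad V(b^L)\to c_0.
\end{equation}
In particular $I(k)$ is finite for every $k$.

For $m\in\X$, the second equation of \eqref{QH} has the solution $\phi_m\in\dot H^{1/2}(\R^2)\subset L^4(\R^2)$ given by $\hat\phi_m=2\pi\hat q_m/|\xi|$. The next statement, proved in Section \ref{sec:proof}, reduces \eqref{QH} to the minimization problem.

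\begin{theorem}\label{sol}
If $m$ is a ground state, then $(m,\phi_m)$ is a weak solution of \eqref{QH}. That is, for every $\psi\in C_c^\infty(\R^2,\R^3)$,
\begin{multline}\label{eq:EL}
\ir\sum_{j=1}^2(m\times\p_jm)\cdot\p_j\psi-\ka\ir(m\times\e)\cdot\psi\\
+\frac\ka{2\pi}\ir\phi_m\,(\p_2m\cdot\p_1\psi-\p_1m\cdot\p_2\psi)=0 .
\end{multline}
\end{theorem}

\section{Compactness}\label{sec:comp}

Throughout this section $\ka$ is fixed. To cut a map along a line, we need a controlled contraction of its trace to the point $\e$.

\begin{lemma}\label{le:hom}
For every $M>0$ there is $C_M$ with the following property. If $v:\R\to S^2$ satisfies $\|v-\e\|_{H^1(\R)}^2\le M$, there is a map $W:[0,1]\times\R\to S^2$ with $W-\e\in H^1$, $W(0,\cdot)=v$, $W(1,\cdot)=\e$ and, almost everywhere,
\[
|W(\tau,s)-\e|+|\p_\tau W(\tau,s)|\le C_M|v(s)-\e|,\qquad|\p_sW(\tau,s)|\le C_M|v'(s)|.
\]
\end{lemma}

\begin{proof}
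The length of the curve $v$ inside the region $\{|y-\e|>1\}$ is at most $\int|v-\e||v'|\le M/2$. For $\delta<1/5$, the southern hemisphere contains at least $c\delta^{-2}$ points $p_i$ such that the balls $B_{2\delta}(p_i)$ are disjoint, and these balls lie in that region. Since $v\to\e$ at infinity, if $v$ meets $B_\delta(p_i)$ then its length inside $B_{2\delta}(p_i)$ is at least $\delta$. Fix $\delta=\delta(M)$ with $c/\delta>M/2$. Then $v$ misses one of the balls $B_\delta(p_i)$.

Let $\sigma$ be the stereographic projection from the centre of this ball. Outside the ball it is Lipschitz, with a constant depending only on $\delta$, and its inverse is $2$-Lipschitz. The map
\[
W(\tau,s)=\sigma^{-1}\big((1-\tau)\sigma(v(s))+\tau\sigma(\e)\big)
\]
has the required properties.
\end{proof}

For $m\in\X$ and $t\in\R$ define
\begin{align*}
\ell_m(t)&=\int_\R\big(|\p_2m|^2+|m-\e|^2\big)(t,s)\,ds,\\
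J_m(t)&=\iint_{x_1<t<y_1}\frac{q_m(x)q_m(y)}{|x-y|}\,dx\,dy,\\
\gamma_m(t)&=\ell_m(t)+\iint_{x_1<t<y_1}\frac{|q_m(x)||q_m(y)|}{|x-y|}\,dx\,dy .
\end{align*}
Integration in $t$ turns the Coulomb kernel into the bounded kernel $(y_1-x_1)_+/|x-y|$. Hence
\begin{equation}\label{eq:int}
\int_\R\ell_m\le2A(m)+2Z(m),\qquad\int_\R\gamma_m\le2A(m)+2Z(m)+\|q_m\|_1^2 .
\end{equation}
In particular $J_m(t)$ is an absolutely convergent integral for almost every $t$. For such $t$, let $q^-$ and $q^+$ be the restrictions of $q_m$ to $\{x_1<t\}$ and $\{x_1>t\}$. By iv) of Lemma \ref{le:D},
\begin{equation}\label{eq:split}
0\le D(q^-)+D(q^+)=V(m)-2J_m(t).
\end{equation}

\begin{lemma}\label{le:cut}
Let $m\in\X$ and $M>0$. For almost every $t$ with $\ell_m(t)\le M$ there are $m^-,m^+\in\X$ such that
\begin{itemize}
\item[i)] $m^-=m$ on $\{x_1<t\}$ and $m^-=\e$ on $\{x_1>t+1\}$, while $m^+=m$ on $\{x_1>t\}$ and $m^+=\e$ on $\{x_1<t-1\}$;
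\item[ii)] $\deg m^-+\deg m^+=\deg m$, and $\|q_{m^\pm}-q^\pm\|_1\le C\ell_m(t)$;
\item[iii)] $E(m^-)+E(m^+)\le E(m)-2\ka J_m(t)+C\ell_m(t)\big(1+\sqrt{V(m)-2J_m(t)}\,\big)$.
\end{itemize}
The constant $C$ depends only on $M$ and $\ka$.
\end{lemma}

\begin{proof}
For almost every $t$, \eqref{eq:split} holds and $v=m(t,\cdot)$ is the trace of $m$ on the line $\{x_1=t\}$. Write $\ell=\ell_m(t)=\|v-\e\|_{H^1(\R)}^2$, and take $W$ from Lemma \ref{le:hom}. Define $m^\pm$ by i) and by
\[
m^-(t+\tau,s)=m^+(t-\tau,s)=W(\tau,s),\qquad0\le\tau\le1.
\]
The traces match, so $m^\pm-\e\in H^1$. The two strips contribute at most $C\ell$ to $A$ and to $Z$.

We have $q_{m^\pm}=q^\pm+\rho^\pm$, where $\rho^\pm$ is supported in a strip of width one and $|\rho^\pm|\le C|v-\e||v'|$. The maps on the two strips are mirror images of each other, so $\int\rho^-=-\int\rho^+$. By the H\"older inequality and the Sobolev inequality on the line,
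\[
\|\rho^\pm\|_1+\|\rho^\pm\|_{4/3}\le C\big(\|v-\e\|_2+\|v-\e\|_4\big)\|v'\|_2\le C\ell .
\]
This proves ii). By i) of Lemma \ref{le:D},
\[
V(m^\pm)\le D(q^\pm)+C\ell\sqrt{D(q^\pm)}+C\ell^2 .
\]
Adding the two inequalities and using \eqref{eq:split} and $\ell\le M$, we obtain iii).
\end{proof}

We shall mostly use the case $M=1$, in the following form. Given $\Lambda>0$, by \eqref{eq:top}, \eqref{eq:int} and Lemma \ref{le:cut} there is $K=K(\ka,\Lambda)$ such that, if $E(m)\le\Lambda$, then $\int\gamma_m\le K$ and
\begin{equation}\label{eq:cut}
E(m^-)+E(m^+)\le E(m)+K\gamma_m(t)\quad\hbox{for a.e. $t$ with }\gamma_m(t)\le1.
\end{equation}

The next lemma says that opposite charges attract each other.

\begin{lemma}\label{le:glue}
Let $u,v\in\X$ have degrees $j$ and $k$. Then $I(j+k)\le E(u)+E(v)$, and the inequality is strict if $jk<0$. In particular
\begin{equation}\label{eq:sub}
I(j+k)\le I(j)+I(k)\qquad\hbox{for all }j,k\in\Z .
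\end{equation}
\end{lemma}

\begin{proof}
The function $\gamma(t)=\gamma_u(t)+\gamma_v(-t)$ is integrable, while $1/t$ is not integrable at infinity. So, outside any given null set, there are $t_n\to+\infty$ with $t_n\gamma(t_n)\to0$. Let $u_n$ be the map $u^-$ obtained by cutting $u$ at $t_n$, and let $v_n$ be the map $v^+$ obtained by cutting $v$ at $-t_n$. The discarded pieces have nonnegative energy, so \eqref{eq:cut} gives
\[
E(u_n)+E(v_n)\le E(u)+E(v)+o(1/t_n).
\]
By ii) of Lemma \ref{le:cut}, $q_{u_n}\to q_u$ and $q_{v_n}\to q_v$ in $L^1$. Hence $u_n$ and $v_n$ have degrees $j$ and $k$ for large $n$.

Let $h_n=(4t_n,0)$. For $t_n\ge2$, the supports of $u_n-\e$ and of $v_n(\cdot-h_n)-\e$ are at distance at least $2t_n-2\ge t_n$. Thus
\[
U_n=u_n+v_n(\cdot-h_n)-\e
\]
is a map into $S^2$, of degree $j+k$ for large $n$. By iv) of Lemma \ref{le:D},
\[
E(U_n)=E(u_n)+E(v_n)+\frac\ka{2t_n}\iint G_n(x,y)\,q_{u_n}(x)q_{v_n}(y)\,dx\,dy,
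\]
where $G_n(x,y)=\min\{4,\,4t_n/|x-y-h_n|\}$. The functions $G_n$ are uniformly bounded and tend to $1$ pointwise, so the last integral tends to $jk$. Therefore
\[
I(j+k)\le E(u)+E(v)+\frac{\ka\,jk+o(1)}{2t_n},
\]
and both assertions follow.
\end{proof}

The Coulomb energy also prevents topological charge from collapsing to a point. The first part of the following proof is Lions' argument \cite{L2} for the limit case.

\begin{lemma}\label{le:bub}
Let $m_n\in\X$ have bounded energy, and suppose that $m_n-\e\rightharpoonup m-\e$ in $H^1$. Then, along a subsequence, $\int\varphi\,q_{m_n}\to\int\varphi\,q_m$ for every $\varphi\in C_c(\R^2)$.
\end{lemma}

\begin{proof}
Let $v_n=m_n-m$. Along a subsequence, $v_n\to0$ almost everywhere, so $|m|=1$ and $|v_n|\le2$. We may also assume that $|\nabla v_n|^2\rightharpoonup\mu$ and $4\pi(q_{m_n}-q_m)\rightharpoonup\nu$, where $\mu$ and $\nu$ are finite measures. We must show that $\nu=0$.

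Set
\[
T(f,g,h)=\tfrac12\,f\cdot(\p_1g\times\p_2h+\p_1h\times\p_2g).
\]
If $f,g,h\in H^1_{loc}\cap L^\infty$ and one of them has compact support, then $\int T(f,g,h)$ is symmetric in its three arguments, by mollification and integration by parts. We have
\begin{align*}
4\pi(q_{m_n}-q_m)={}&T(v_n,m,m)+2T(m,m,v_n)+2T(v_n,m,v_n)\\
&+T(m,v_n,v_n)+T(v_n,v_n,v_n).
\end{align*}
Multiply by $\varphi\in C_c^\infty$ and integrate. The first term tends to zero by dominated convergence, and the second by weak convergence. The third tends to zero because $|v_n||\nabla m|\to0$ in $L^2$. The fourth equals $\int T(v_n,\varphi m,v_n)$ and tends to zero for the same reason. Hence $T(v_n,v_n,v_n)\rightharpoonup\nu$.

The isoperimetric inequality \cite{W} states that $|\int T(f,f,f)|\le C\|\nabla f\|_2^3$ for compactly supported $f\in H^1\cap L^\infty$. We apply it to $f=\varphi v_n$, for which $T(f,f,f)=\varphi^3T(v_n,v_n,v_n)$. In the limit,
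\[
\Big|\int\varphi^3d\nu\Big|\le C\Big(\int\varphi^2d\mu\Big)^{3/2}.
\]
By approximation, $|\nu(B)|\le C\mu(B)^{3/2}$ for every Borel set $B$. If $B$ contains no atom of $\mu$, we divide it into $N$ parts of equal $\mu$-measure and let $N\to\infty$, obtaining $\nu(B)=0$. So $\nu$ is purely atomic.

Finally, fix $x_0\in\R^2$ and let $\varphi_r(x)=\chi(|x-x_0|/r)$. Since $V(m_n)$ is bounded, iii) of Lemma \ref{le:D} gives
\[
\Big|\int\varphi_r\,q_m+\frac1{4\pi}\int\varphi_r\,d\nu\Big|\le C\sqrt r .
\]
Letting $r\to0$ we find $\nu(\{x_0\})=0$.
\end{proof}

\begin{theorem}\label{th:comp}
Let $k\neq0$, and assume that
\begin{equation}\label{eq:bind}
I(k)<I(j)+I(k-j)\qquad\hbox{for all }j\in\Z\setminus\{0,k\}.
\end{equation}
Then every minimizing sequence for $I(k)$ has a subsequence which, after translations, converges in $H^1$ to a ground state of degree $k$.
\end{theorem}

\begin{proof}
Since $I(j)\ge4\pi|j|$, there is $\delta\in(0,2\pi)$ such that $I(j)+I(k-j)\ge I(k)+\delta$ for all $j\ne0,k$. Let $(m_n)$ be a minimizing sequence, and let $K$ be the constant in \eqref{eq:cut} for $\Lambda=\sup_nE(m_n)$. We translate $m_n$ so that each coordinate axis divides $\int|\nabla m_n|^2$ into two equal parts.

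Take $L>\max\{K,K^2/\delta\}$. There is $t_n\in(L,2L)$ at which $\gamma_{m_n}(t_n)\le K/L$ and \eqref{eq:cut} applies. The resulting maps satisfy
\begin{equation}\label{eq:two}
E(m_n^-)+E(m_n^+)\le I(k)+K^2/L+o(1).
\end{equation}
For large $n$ the right hand side is less than $I(k)+\delta$, so $\deg m_n^-\in\{0,k\}$.

If $\deg m_n^-=0$, then $E(m_n^+)\ge I(k)$, and so $E(m_n^-)<\delta$. This is impossible, because $A(m_n^-)\ge\frac12A(m_n)\ge2\pi$. Hence $\deg m_n^-=k$ and $E(m_n^-)\ge I(k)$. Now \eqref{eq:two} gives
\[
\limsup_n\int_{\{x_1>2L\}}|\nabla m_n|^2\le2\limsup_nE(m_n^+)\le\frac{2K^2}L .
\]
The same argument applies in the other three coordinate directions. Thus the measures $|\nabla m_n|^2dx$ are tight, and so are the measures $|q_{m_n}|dx$.

Along a subsequence, $m_n-\e\rightharpoonup m-\e$ in $H^1$. By Lemma \ref{le:bub} and tightness, $\hat q_{m_n}\to\hat q_m$ pointwise. At $\xi=0$ this says that $\deg m=k$. Each of $A$, $Z$ and $V$ is lower semicontinuous along the sequence, the last one by ii) of Lemma \ref{le:D}. So $m\in\X$ is a ground state, and each of the three terms converges. The convergence of $A$ and $Z$ implies strong convergence in $H^1$.
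\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We first show that every degree decomposes into ground states of one sign. For decompositions of this kind in Skyrme models, without the information on the signs, see \cite{LY2}.

\begin{theorem}\label{th:dec}
Let $\ka>0$ and $k\ge1$. There are positive integers $k_1,\dots,k_N$, each satisfying \eqref{eq:bind}, such that
\begin{equation}\label{eq:dec}
k=k_1+\dots+k_N,\qquad I(k)=I(k_1)+\dots+I(k_N).
\end{equation}
\end{theorem}

\begin{proof}
Consider all the finite families of nonzero integers which satisfy \eqref{eq:dec}. There is at least one, with $N=1$, and each has $N\le I(k)/4\pi$. Choose one with $N$ maximal.

If some $k_i$ did not satisfy \eqref{eq:bind}, then by \eqref{eq:sub} we would have $I(k_i)=I(j)+I(k_i-j)$ for some $j\ne0,k_i$. This contradicts the maximality of $N$. So each $k_i$ satisfies \eqref{eq:bind}, and each $I(k_i)$ is attained by Theorem \ref{th:comp}.

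Suppose that two of the integers, say $k_1$ and $k_2$, have opposite signs. Lemma \ref{le:glue}, applied to the corresponding ground states, gives $I(k_1+k_2)<I(k_1)+I(k_2)$. By \eqref{eq:sub},
\[
I(k)\le I(k_1+k_2)+\sum_{i\ge3}I(k_i)<I(k),
\]
which is absurd. So all the $k_i$ have the sign of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sol}]
A general variation of $m$ need not keep the Coulomb energy finite, so we use local rotations. Let $R_s(x)\in SO(3)$ be the exponential of the linear map $y\mapsto s\,\psi(x)\times y$, and let $m_s=R_sm$. Then
\[
\p_jm_s=R_s(\p_jm+a_j\times m),
\]
where $a_j$ is smooth, supported in the support of $\psi$, and equal to $s\,\p_j\psi+O(s^2)$ uniformly. Since $|m|=1$, expanding the triple product gives
\[
4\pi(q_{m_s}-q_m)=a_1\cdot\p_2m-a_2\cdot\p_1m+m\cdot(a_1\times a_2).
\]
Hence, in $L^1\cap L^{4/3}$,
\[
f_s:=q_{m_s}-q_m=\frac s{4\pi}(\p_2m\cdot\p_1\psi-\p_1m\cdot\p_2\psi)+O(s^2).
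\]
It follows that $m_s\in\X$, and that $\deg m_s=\deg m$ for small $s$. Moreover
\begin{align*}
A(m_s)&=A(m)+s\sum_j\ir(m\times\p_jm)\cdot\p_j\psi+O(s^2),\\
Z(m_s)&=Z(m)-s\ir(m\times\e)\cdot\psi+O(s^2),\\
V(m_s)&=V(m)+2\ir\phi_mf_s+D(f_s).
\end{align*}
Since $\phi_m\in L^4$ and $D(f_s)=O(s^2)$, the function $s\mapsto E(m_s)$ is differentiable at its local minimum $s=0$. Its derivative there is the left hand side of \eqref{eq:EL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $k=1$, the only possibility in Theorem \ref{th:dec} is $N=1$ and $k_1=1$. So \eqref{eq:bind} holds for $k=1$ and, by reflection, for $k=-1$. The first assertion follows from Theorems \ref{th:comp} and \ref{sol}.

For the second assertion, let $m$ be a ground state of degree $k$. By \eqref{eq:sub}, $E(m)\le|k|I(1)$. Hence there is $H>0$, depending only on $\ka$, such that
\[
\int_\R\ell_m\le H|k|,\qquad V(m)\le H|k|.
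\]
Set $M=\pi H^2$. We bound $J_m(t)$ from above for almost every $t$.

If $\ell_m(t)>M$, then \eqref{eq:split} gives
\[
J_m(t)\le\frac12V(m)\le\frac{H|k|}{2M}\,\ell_m(t).
\]
If $\ell_m(t)\le M$, we apply Lemma \ref{le:cut}. By \eqref{eq:sub} we have $E(m^-)+E(m^+)\ge I(k)=E(m)$. So either $J_m(t)\le0$, or iii) of that lemma gives
\[
2\ka J_m(t)\le C\ell_m(t)\big(1+\sqrt{H|k|}\,\big).
\]
Integrating these bounds in $t$, we obtain
\[
\iint\frac{(y_1-x_1)_+}{|x-y|}\,q_m(x)q_m(y)\,dx\,dy=\int_\R J_m\le\frac{k^2}{2\pi}+C|k|^{3/2},
\]
where $C$ depends only on $\ka$.

Every rotation of $m$ is also a ground state. So the same inequality holds with $(\omega\cdot(y-x))_+$ in place of $(y_1-x_1)_+$, for every $\omega\in S^1$. The mean of $(\omega\cdot(y-x))_+$ over $S^1$ is $|x-y|/\pi$, and therefore
\[
\frac{k^2}\pi\le\frac{k^2}{2\pi}+C|k|^{3/2}.
\]
This bounds $|k|$ in terms of $\ka$.
\end{proof}

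For the weak coupling limit we need the rigidity theorem of \cite{BMS}. It states that there is a universal constant $C$ with the following property. If $m\in H^1_{loc}(\R^2,S^2)$ has $\nabla m\in L^2$ and degree one, then there are $x_0\in\R^2$, $\lambda>0$ and $S\in SO(3)$ such that
\begin{equation}\label{eq:rig}
\big\|\nabla\big(m(x_0+\lambda\,\cdot)-Sb\big)\big\|_2^2\le C\,\big(A(m)-4\pi\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{weak}]
All limits are taken as $\ka\to0$. Put $\alpha=2\pi|\log\ka|$, and note that
\[
3\Big(\frac{\alpha c_0^2}4\Big)^{1/3}=c_*|\log\ka|^{1/3},\qquad\frac{c_0}{2\alpha}=\frac{3\pi}{128\,|\log\ka|}.
\]
We test the energy on $b^L(\cdot/\lambda)$, with $L=\ka^{-1/2}$ and $\lambda^3=c_0/2\alpha$. By \eqref{eq:dil}, \eqref{eq:amgm} and \eqref{eq:bL},
\begin{equation}\label{eq:up1}
I_\ka(1)\le4\pi+(c_*+o(1))\,\ka|\log\ka|^{1/3}.
\end{equation}

Now let $m_\ka$ be a ground state of degree one, and set $\eta=\ka|\log\ka|^{1/3}$. Take $x_\ka,\lambda_\ka,S_\ka$ from \eqref{eq:rig}, and define
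\[
u=m_\ka(x_\ka+\lambda_\ka\,\cdot),\qquad v=S_\ka^{-1}(u-\e)\in H^1.
\]
By \eqref{eq:rig} and \eqref{eq:up1},
\begin{equation}\label{eq:close}
\|\nabla v-\nabla b\|_2^2\le C\eta .
\end{equation}

We first bound $Z(u)$ from below. Denoting components by superscripts, we have $\p_1b^1-\p_2b^2=4\pi q_b$. Hence $\p_1v^1-\p_2v^2=4\pi q_b+g$ with $\|g\|_2\le C\sqrt\eta$, and so
\[
|\hat v(\xi)|\ge\frac{4\pi|\hat q_b(\xi)|}{|\xi|}-\frac{|\hat g(\xi)|}{|\xi|}.
\]
We take $L^2$ norms on the annulus $\{\sqrt\eta<|\xi|<1\}$. The norm of the last term is bounded. Since $q_b$ has integral one and a finite first moment, $\hat q_b(\xi)=1+O(|\xi|)$. Thus
\[
2\pi\|v\|_2=\|\hat v\|_2\ge4\pi\sqrt{\pi|\log\eta|}-C .
\]
As $|\log\eta|/|\log\ka|\to1$, we conclude that
\begin{equation}\label{eq:Zlow}
Z(u)=\tfrac12\|v\|_2^2\ge(1-o(1))\,\alpha .
\end{equation}

Next we bound $V(u)$ from below. Since $\p_1u\times\p_2u$ is parallel to $u$,
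\[
4\pi|q_u|=|\p_1u\times\p_2u|=|\p_1v\times\p_2v|.
\]
By \eqref{eq:close}, $|q_u|\to q_b$ in $L^1$. Since $\int q_u=1=\int q_b$, it follows that $\int(|q_u|-q_u)\to0$. Hence $q_u\to q_b$ in $L^1$, and ii) of Lemma \ref{le:D} gives
\begin{equation}\label{eq:Vlow}
V(u)\ge(1-o(1))\,c_0 .
\end{equation}

Let $s_\ka=\lambda_\ka(2\alpha/c_0)^{1/3}$. By \eqref{eq:top}, \eqref{eq:dil}, \eqref{eq:amgm}, \eqref{eq:Zlow} and \eqref{eq:Vlow},
\[
I_\ka(1)-4\pi\ge\ka\Big(\lambda_\ka^2Z(u)+\frac{V(u)}{\lambda_\ka}\Big)
\ge(1-o(1))\,\frac{c_*}3\Big(s_\ka^2+\frac2{s_\ka}\Big)\ka|\log\ka|^{1/3}.
\]
Comparing with \eqref{eq:up1}, we obtain \eqref{eq:law} and $s_\ka\to1$. Together with \eqref{eq:close}, this proves the first two assertions.

Finally, let $k\in\{2,3\}$ and $j\ne0,k$. If $0<j<k$, one of the integers $j$ and $k-j$ equals $1$. Then, by \eqref{eq:law} and \eqref{eq:top},
\[
I_\ka(j)+I_\ka(k-j)\ge4\pi k+(c_*+o(1))\,\ka|\log\ka|^{1/3}.
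\]
For all other $j$, \eqref{eq:top} gives $I_\ka(j)+I_\ka(k-j)\ge4\pi(k+2)$. On the other hand, $I_\ka(k)\le4\pi k+C_k\ka$ by \eqref{eq:upk}. So \eqref{eq:bind} holds for $k=2$ and $k=3$ when $\ka$ is small, and Theorem \ref{th:comp} provides the ground states. Their reflections have degrees $-2$ and $-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
We first show that
\begin{equation}\label{eq:small}
I_\ka(1)/\ka\to0\qquad\hbox{as }\ka\to\infty .
\end{equation}
Fix a smooth map $u$ of degree one which equals $\e$ outside a disc. For $a>1$ let $u_a(x)=u(x_1/a,\,a^2x_2)$. Then $\deg u_a=1$, $Z(u_a)=Z(u)/a$ and $\hat q_{u_a}(\xi)=\hat q_u(a\xi_1,\xi_2/a^2)$. Using $|\xi|\ge|\xi_1|^{1/4}|\xi_2|^{3/4}$ and changing variables, we get
\[
V(u_a)\le\frac{a^{-1/4}}{2\pi}\ir\frac{|\hat q_u(\zeta)|^2}{|\zeta_1|^{1/4}|\zeta_2|^{3/4}}\,d\zeta .
\]
The integral is finite, because $\hat q_u$ is a Schwartz function. Hence
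\[
\limsup_{\ka\to\infty}I_\ka(1)/\ka\le Z(u_a)+V(u_a)\le Ca^{-1/4}
\]
for every $a>1$, which proves \eqref{eq:small}.

Now let $m\in\X$ be axially symmetric about the origin, of degree $k\ne0$. In polar coordinates, $\p_\theta m=n\,\e\times m$ and $m\cdot\e=f(r)$, where $f$ is locally absolutely continuous on $(0,\infty)$. A direct computation gives
\[
q_m=-\frac{nf'(r)}{4\pi r},\qquad|\nabla m|^2\ge\frac{n^2(1-f^2)}{r^2}.
\]
Since $k\ne0$ and $q_m\in L^1$, we have $n\neq0$ and $f'\in L^1(0,\infty)$. So $f$ has limits at $0$ and at infinity. The finiteness of $Z$ and $A$ forces $f(\infty)=1$ and $f(0)=\pm1$. From $k=-\frac n2(1-f(0))$ we deduce that $f(0)=-1$ and $n=-k$.

Suppose first that $Z(m)=\pi$. Integrating by parts,
\[
\ir\chi(|x|)\,q_m=k+\frac k2\int_1^2\chi'(r)(1-f(r))\,dr .
\]
The last integral has modulus at most $2\int_1^2(1-f)\,r\,dr\le Z(m)/\pi=1$. So the left hand side has modulus at least $|k|/2$, and iii) of Lemma \ref{le:D} gives $V(m)\ge ck^2$.

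The product $ZV^2$ is invariant under dilations. Hence $Z(m)V(m)^2\ge ck^4$ for every axially symmetric $m\in\X$ of degree $k\neq0$. By \eqref{eq:amgm} with $\lambda=1$,
\[
E_\ka(m)\ge\ka\big(Z(m)+V(m)\big)\ge c\,\ka\,|k|^{4/3},
\]
with a universal constant $c$. If $m$ is a ground state, then $E_\ka(m)\le|k|I_\ka(1)$ by \eqref{eq:sub}, and so $I_\ka(1)\ge c\ka$. By \eqref{eq:small} this is false for all sufficiently large $\ka$. The last assertion follows from Theorem \ref{main}.
\end{proof}

\end{document}
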